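\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathfrak{I}}

\begin{document}
\title[Macdonald polynomials at their poles]
{The leading coefficients of non-symmetric Macdonald polynomials
for specialized parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the non-symmetric Macdonald polynomials of type $GL_n$ along the
curves $q^at^b=1$ on which they have poles. Chen, de Gier and Wheeler
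conjectured that the leading Laurent coefficient at such a pole is
proportional to a single non-symmetric Macdonald polynomial. We prove that
this holds for all weights precisely when $b=1$ or $n<2b$. For arbitrary
$a,b,n$ we prove the statement which replaces it: the leading coefficient
is a linear combination of non-symmetric Macdonald polynomials without
poles. After a normalization, the coefficients of this combination are
rational numbers, and a combinatorial recursion computes them. We also
obtain such an expansion for the symmetric Macdonald polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The non-symmetric Macdonald polynomials $E_\lambda$ $(\lambda\in\Z^n)$ are
the joint eigenfunctions of commuting operators $Y_1,\dots,Y_n$ in the
polynomial representation of the double affine Hecke algebra of type $GL_n$
(\cite{Ch1,Ma2}). Their coefficients are rational functions of two
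parameters $q,t$. Knop and Sahi cleared the denominators by an explicit
product of factors $1-q^at^b$ (\cite{Kn,Sa}). On a curve $q^at^b=1$
eigenvalues collide, and $E_\lambda$ can have a multiple pole.

Chen, de Gier and Wheeler found a use for these poles (\cite{CGW}). They
construct duality functions of the multi-species asymmetric exclusion
process from the limits
\begin{equation}\label{eq:coeff}
\lim_{q\to t^{-b/a}}(1-qt^{b/a})^pE_\lambda
\end{equation}
and their images under the Hecke algebra. They worked out families of rank
one and two, and for the general case they proposed the following.

\begin{conj}[{\cite[\S3]{CGW}}]
Let $\lambda\in\Z_{\geq0}^n$ and $p\geq1$, and suppose that
\eqref{eq:coeff} exists and is not zero. Then there is a unique
$\nu\in\Z_{\geq0}^n$ such that $\lim_{q\to t^{-b/a}}E_\nu$ exists and is
proportional to \eqref{eq:coeff}.
\end{conj}

The limit \eqref{eq:coeff} is an eigenfunction of the specialized operators
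$Y_i$. These operators have multiple eigenvalues and Jordan blocks, and the
polynomials $E_\nu$ which survive the specialization need not span the
representation. So it is not clear beforehand that \eqref{eq:coeff} can be
expressed through them at all. We know of no earlier proof or disproof of
the conjecture.

In this paper we find all $a,b,n$ for which the conjecture is true, and we
prove a corrected version for all $a,b,n$. Fix integers $a,b\geq1$ and put
$s=q^at^b-1$. By the specialization $s=0$ we mean the restriction to the
curve $\Phi_\delta(q^{a/\delta}t^{b/\delta})=0$, where $\delta=\gcd(a,b)$
and $\Phi_\delta$ is the cyclotomic polynomial. The conjecture concerns the
case $\delta=1$. Call $\nu\in\Z^n$ \emph{regular} if $E_\nu$ has no pole at
$s=0$, and write $\nu\sim\lambda$ if the eigenvalues of $E_\nu$ and
$E_\lambda$ agree at $s=0$. Let $v_\lambda$ be the leading Laurent
coefficient, with respect to $s$, of
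\[
\EE_\lambda=E_\lambda/E_\lambda(1,t,\dots,t^{n-1}).
\]
A non-zero limit \eqref{eq:coeff} is a multiple of $v_\lambda$, and for
regular $\nu$ the polynomial $v_\nu$ is a multiple of $E_\nu|_{s=0}$.

\begin{thm}\label{thm:main}
(i) For every $\lambda\in\Z^n$ there is a unique expansion
\begin{equation}\label{eq:main}
v_\lambda=\sum_{\nu\ \mathrm{regular}}c_{\lambda\nu}v_\nu .
\end{equation}
Only weights $\nu\sim\lambda$ with $\nu\preceq\lambda$ occur. The
$c_{\lambda\nu}$ are rational numbers with sum $1$, and they are given by
the recursion \eqref{eq:crec}.

(ii-1) If $b=1$, the expansion has a single term (\S\ref{ss:b1}).

(ii-2) If $\lambda$ does not have two disjoint wheels (Definition
\ref{defn:wheel}), the expansion has a single term. This covers every
$\lambda$ when $n<2b$ (\S\ref{ss:one}).

(ii-3) If $b\geq2$ and $n\geq2b$, there is a weakly increasing
$\lambda\in\Z^n_{\geq0}$ whose expansion has at least two terms
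(\S\ref{ss:two}).

Consequently, for coprime $a,b$, the conjecture holds in $n$ variables if
and only if $b=1$ or $n<2b$.

(iii) The leading coefficient at $s=0$ of a symmetric Macdonald polynomial
is a linear combination of specializations of symmetric Macdonald
polynomials which have no pole at $s=0$ (\S\ref{ss:sym}).
\end{thm}

For instance, Example \ref{ex:basic} gives
\begin{equation}\label{eq:small}
\lim_{q\to t^{-2}}(1-qt^2)E_{(0,1,2,0)}
=(1-t)\bigl(t^{-1}E_{(0,0,2,1)}+tE_{(1,1,1,0)}\bigr)\big|_{q=t^{-2}}.
\end{equation}

Our method comes from Kasatani's paper \cite{Ka2} on type $(C^\vee_n,C_n)$.
He cancels the poles of a normalized polynomial by adding rational multiples
of others with the same specialized eigenvalues, and he builds these
\emph{modified polynomials} with \emph{modified intertwiners}. He also
detects poles by the duality relation on a grid of widely spaced weights. We
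use both devices. A modified polynomial yields a relation among the
$v_\mu$ once we know that all $\EE_\mu$ with $\mu\sim\lambda$ have the same
order at $s=0$. Most of our work goes into this point.

The wheel conditions were introduced in \cite{FJMM2}, and their
non-symmetric and multiple versions in \cite{Ka1}. Sufficient conditions for
the absence of poles are given in \cite{FJMM1,Ka1,Du}, and recently for
staircase weights in \cite{CGL}. Pole-free linear combinations also appear
in \cite{KMSV} for symmetric polynomials and in \cite{SV} for Jack--Laurent
symmetric functions. Cherednik constructed generalized eigenfunctions for
reduced root systems in \cite{Ch2}.

Two more ingredients are borrowed. Lemma \ref{lem:exchange} is a form of the
polynomial representation of quiver Hecke algebras (\cite{KL,Ro}; see
\cite{We} for Cherednik algebras). The use of logarithms in \S\ref{ss:mod}
follows Lusztig's passage to graded Hecke algebras (\cite{Lu}).

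Section 2 collects known facts on $E_\lambda$. In Section 3 we specialize
the parameters, compare the orders of the $\EE_\lambda$, and construct the
modified polynomials. In Section 4 we prove Theorem \ref{thm:main}, first
the expansion and then the separate cases.

\section{Notation and basic properties}

\subsection{The non-symmetric Macdonald polynomials}

Let $n\geq2$, $\K=\Q(q,t)$ and $\PP=\K[x_1^{\pm1},\dots,x_n^{\pm1}]$. We
extend the indices of variables, and of coordinates of points, to $\Z$ by
the rule
\[
x_{i+n}=q^{-1}x_i .
\]
A bijection $w$ of $\Z$ with $w(i+n)=w(i)+n$ acts on $\PP$ by
$x_i\mapsto x_{w(i)}$. Examples are $\omega:i\mapsto i-1$ and, for
$i\not\equiv j\bmod n$, the map $s_{ij}$ which exchanges $i+kn$ and $j+kn$
for all $k$. Put $s_i=s_{i,i+1}$,
$\partial_{ij}=(x_i-x_j)^{-1}(1-s_{ij})$, and
\begin{align*}
T_i&=t-(tx_i-x_{i+1})\partial_{i,i+1} &&(i\in\Z),\\
Y_i&=t^{i-n}T_i\cdots T_{n-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1}
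&&(1\leq i\leq n).
\end{align*}
The operators $T_i$ and $\omega$ are those of \cite{CGW}.

\begin{defn}[positions]
For $\lambda\in\Z^n$, let $z_1<\dots<z_n$ be the integers $i-n\lambda_i$
$(1\leq i\leq n)$ in increasing order. We write $z_j(\lambda)$ when
necessary. Define the point $y(\lambda)$ by $y(\lambda)_{z_j}=t^{j-1}$, and
put $\chi_\lambda(f)=f(y(\lambda))$.
\end{defn}

Thus $y(\lambda)_i=q^{-\lambda_i}t^{j-1}$ if $z_j=i-n\lambda_i$. Every
increasing sequence of $n$ integers which are distinct modulo $n$ comes from
exactly one $\lambda$.

Let $\lambda^+$ be the decreasing rearrangement of $\lambda$ and let $<$ be
the dominance order. Write $\mu\prec\lambda$ if $\mu^+<\lambda^+$, or if
$\mu^+=\lambda^+$ and $\mu<\lambda$. The polynomial $E_\lambda$ is
determined by
\[
Y_iE_\lambda=y(\lambda)_i^{-1}E_\lambda,\qquad
E_\lambda\in x^\lambda+\sum_{\mu\prec\lambda}\K x^\mu .
\]

\subsection{The intertwiners}

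Put $\Psi=x_nT_{n-1}^{-1}\cdots T_1^{-1}$ and
$\pi\lambda=(\lambda_2,\dots,\lambda_n,\lambda_1+1)$.

\begin{prop}[\cite{BF,Ma2}]\label{prop:int}
Let $1\leq i<n$ and $r=y(\lambda)_i/y(\lambda)_{i+1}$. Then
$\bigl(T_i+\frac{t-1}{r-1}\bigr)E_\lambda$ is a multiple of
$E_{s_i\lambda}$. It equals $tE_{s_i\lambda}$ if $\lambda_i<\lambda_{i+1}$,
and $0$ if $\lambda_i=\lambda_{i+1}$. Moreover $\Psi E_\lambda$ is a power
of $t$ times $E_{\pi\lambda}$.
\end{prop}

A step $\lambda\mapsto s_i\lambda$ with $\lambda_i<\lambda_{i+1}$ is called
an \emph{ascent}. Every weight is reached from $0$ by ascents and the steps
$\pi^{\pm1}$. The step $\pi$ lowers all positions by $1$. In an ascent we
have $r=q^kt^{j'-j}$ with $k\geq1$ and $j<j'$, the difference $z_{j'}-z_j$
changes from $kn-1$ to $kn+1$, and no other difference crosses a multiple of
$n$. Hence
\[
\ell(\lambda)=\sum_{i<j}\lfloor(z_j-z_i)/n\rfloor
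\]
is unchanged by $\pi$ and grows by $1$ in an ascent. We also see that every
pole of $E_\lambda$ away from $qt=0$ lies on one of the curves of the
introduction.

\subsection{The evaluation formula and the duality relation}

Since $y(0)=(1,t,\dots,t^{n-1})$, we have $\chi_0(T_if)=t\chi_0(f)$ for
$1\leq i<n$, and $\chi_0(\Psi f)=\chi_0(f)$. So in an ascent
\begin{equation}\label{eq:ratio}
\chi_0(E_{s_i\lambda})=t^{-1}\frac{tr-1}{r-1}\,\chi_0(E_\lambda).
\end{equation}
By induction we get the evaluation formula: up to a power of $t$,
\begin{equation}\label{eq:eval}
\chi_0(E_\lambda)=\prod_{i<j}\ \prod_{0<kn<z_j-z_i}
\frac{1-q^kt^{j-i+1}}{1-q^kt^{j-i}} .
\end{equation}
For $\EE_\lambda=E_\lambda/\chi_0(E_\lambda)$, applying $\chi_0$ fixes all
the constants in Proposition \ref{prop:int}:
\begin{equation}\label{eq:rec}
(T_i-t)\EE_\lambda=\frac{tr-1}{r-1}(\EE_{s_i\lambda}-\EE_\lambda),
\qquad \Psi\EE_\lambda=\EE_{\pi\lambda}.
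\end{equation}

\begin{prop}[duality relation, \cite{Ch1,Ma2,Ka1}]
For all $\lambda,\mu\in\Z^n$ we have
$\chi_\mu(\EE_\lambda)=\chi_\lambda(\EE_\mu)$.
\end{prop}

Define a bilinear form on $\PP$ by
$\langle f,\EE_\lambda\rangle=\chi_\lambda(f)$. The duality relation says
that
\begin{equation}\label{eq:dual}
\langle\EE_\mu,g\rangle=\chi_\mu(g).
\end{equation}
Taking $g=\EE_\lambda$ and using \eqref{eq:rec}, we obtain
\begin{equation}\label{eq:adj}
\begin{gathered}
\langle x_jf,g\rangle=\langle f,Y_j^{-1}g\rangle,\qquad
\langle T_if,g\rangle=\langle f,T_ig\rangle,\\
\langle\omega^{-1}f,g\rangle=\langle f,\Psi g\rangle
\qquad(1\leq j\leq n,\ 1\leq i<n).
\end{gathered}
\end{equation}

\section{Specialization of parameters}

\subsection{Wheels and orders}

Let $\OO$ be the localization of $\Q[q^{\pm1},t^{\pm1}]$ at the prime
$\Phi_\delta(q^{a/\delta}t^{b/\delta})$. It is a discrete valuation ring
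with uniformizer $s=q^at^b-1$. Denote the valuation by $\zeta$ and the
residue field by $\Bbbk$. This field has characteristic zero, and in it
\[
q^kt^j=1\iff(k,j)\in\Z(a,b).
\]
In particular $q$ and $t$ have infinite order in $\Bbbk^\times$, and
$t^j\in q^\Z$ only if $b\mid j$.

For $f\in\PP$ let $\zeta(f)$ be the least valuation of a coefficient of $f$.
Thus $v_\lambda=(s^{-\zeta(\EE_\lambda)}\EE_\lambda)|_{s=0}$. Put
$\PP_\OO=\OO[x_1^{\pm1},\dots,x_n^{\pm1}]$ and $N=\lfloor n/b\rfloor$. For
$f\in\PP_\OO$ and $\xi\in(\Bbbk^\times)^n$, we write $f(\xi)$ for the value
of $f|_{s=0}$ at $\xi$.

\begin{defn}[wheels]\label{defn:wheel}
Fix $\xi\in(\Bbbk^\times)^n$. A \emph{height function} is an injective map
$h:\Z\to\mathbb{R}$ with $h(i+n)=h(i)+n$. Draw an arrow $i\to j$ if
$\xi_j=t\xi_i$ and $h(i)<h(j)$. This defines a directed graph on $\Z/n\Z$. A
\emph{wheel} is a directed cycle of length $b$. Let $m(\xi,h)$ be the
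largest number of pairwise vertex-disjoint wheels.

When $h$ is not mentioned, we take $h(i)=i$ and write $m(\xi)$. The graph
and the wheels of $\lambda$ are those of $\xi=y(\lambda)|_{s=0}$, and we put
$m(\lambda)=m(\xi)$.
\end{defn}

A wheel lifts to a path $p_0\to p_1\to\dots\to p_b=p_0+an$ in $\Z$. If
$b=1$, every vertex carries a loop and $m(\xi)=n$.

In the graph of $\lambda$, give the name $j$ to the residue class of $z_j$.
Then
\begin{equation}\label{eq:arrow}
j\to i\iff j+1-i=lb\ \text{ and }\ z_j-z_i<lan\ \text{ for some }l\in\Z.
\end{equation}
In particular $1\to2\to\dots\to n$. We have $\nu\sim\lambda$ if and only if
\begin{equation}\label{eq:class}
z_j(\nu)=z_{\sigma(j)}(\lambda)+\frac{j-\sigma(j)}{b}\,an
\qquad(1\leq j\leq n)
\end{equation}
for a permutation $\sigma$ with $\sigma(j)\equiv j\bmod b$. So each
equivalence class is finite, and $\sigma$ is an isomorphism from the graph
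of $\nu$ to that of $\lambda$. Put
\begin{align*}
e_j(\lambda)={}&\#\{l\geq1;\ lb\leq j,\ z_j-z_{j+1-lb}<lan\}\\
&-\#\{l\geq1;\ lb<j,\ z_j-z_{j-lb}<lan\}.
\end{align*}
The second set is contained in the first, so $e_j(\lambda)\geq0$. The
factors of \eqref{eq:eval} with a given $j$ have total valuation
$\lfloor j/b\rfloor-\lfloor(j-1)/b\rfloor-e_j(\lambda)$. Therefore
\begin{equation}\label{eq:zeval}
\zeta(\chi_0(E_\lambda))=N-\sum_je_j(\lambda).
\end{equation}

\begin{prop}\label{prop:order}
We have $\zeta(\EE_\lambda)=m(\lambda)-N$. In particular
$\zeta(\EE_\lambda)$ is constant on each equivalence class. The number
\[
d(\lambda)=\sum_je_j(\lambda)-m(\lambda)
\]
equals $-\zeta(E_\lambda)$. So $d(\lambda)\geq0$, with equality exactly for
regular $\lambda$.
\end{prop}

The assertions on $d(\lambda)$ follow from the first assertion and
\eqref{eq:zeval}. The first assertion is proved in the next two subsections.
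We prepare three lemmas.

\begin{lem}[grid]\label{lem:grid}
Let $g\neq0$ be a Laurent polynomial in $r$ variables over $\K$, let
$u_1,\dots,u_r\in\OO^\times$, and let $M>0$. There are integers $k_i$ with
$k_{i+1}-k_i>M$ such that
$\zeta(g(q^{k_1}u_1,\dots,q^{k_r}u_r))=\zeta(g)$.
\end{lem}

\begin{proof}
We may assume $\zeta(g)=0$. The allowed tuples contain products
$K_1\times\dots\times K_r$ of arbitrarily large finite sets. Since $q$ has
infinite order in $\Bbbk^\times$, the non-zero Laurent polynomial $g|_{s=0}$
cannot vanish on all the resulting grids.
\end{proof}

Cut $\{1,\dots,n\}$ between $j$ and $j+1$ whenever $z_{j+1}-z_j>an^2$. The
resulting intervals are called the \emph{blocks} of $\lambda$.

\begin{lem}\label{lem:blocks}
(i) No arrow leads to an earlier block, and the permutation $\sigma$ in
\eqref{eq:class} preserves each block of $\lambda$.

(ii) Suppose that every block of $\mu$ is a single vertex or is an interval
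$[i,i+b-1]$ with $z_{i+b-1}-z_i<an$. Let $r$ be the number of blocks of size
$b$. Then $\zeta(\EE_\mu)=r-N$.
\end{lem}

\begin{proof}
(i) In \eqref{eq:arrow} we have $l\leq n$, which gives the first claim. The
second follows because $\sigma(1)\to\dots\to\sigma(n)$ is a path in the
graph of $\lambda$.

(ii) The elements of a block are distinct modulo $b$. So by (i), $\mu$ is
alone in its class. For each $\nu\prec\mu$ choose $i=i(\nu)$ with
$y(\nu)_i\neq y(\mu)_i$ at $s=0$. Then
\[
E_\mu=\prod_{\nu\prec\mu}
\frac{Y_i-y(\nu)_i^{-1}}{y(\mu)_i^{-1}-y(\nu)_i^{-1}}\;x^\mu ,
\]
so $\zeta(E_\mu)=0$. Now $e_j(\mu)=1$ if $j$ is the last element of a block
of size $b$, and $e_j(\mu)=0$ otherwise. Apply \eqref{eq:zeval}.
\end{proof}

Fix $\xi$ and $h$. We identify a set $C$ of vertices with its preimage in
$\Z$, and put $C_u=\{i\in C;\ \xi_i=u\}$ for $u\in\Bbbk^\times$. These sets
are finite, and $C_{t^bu}=C_u+an$. Read $C_u\cup C_{tu}$ from the highest
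element to the lowest, scoring $+1$ for an element of $C_{tu}$ and $-1$ for
an element of $C_u$. The partial sums are called the \emph{counts}. We call
$C$ \emph{balanced} if no count is negative, for any $u$.

\begin{lem}\label{lem:split}
The following are equivalent: $C$ can be partitioned into directed cycles;
$C$ is balanced; $C$ can be partitioned into wheels. In this case
$|C_u|=|C_{tu}|$ for all $u$.
\end{lem}

\begin{proof}
A partition into cycles gives bijections $C_u\to C_{tu}$ which increase the
height, so $C$ is balanced. If $C$ is balanced, then
$|C_u|\leq|C_{tu}|\leq\dots\leq|C_{t^bu}|=|C_u|$, and there is an arrow from
the $k$-th highest element of $C_u$ to the $k$-th highest element of
$C_{tu}$. These arrows define a permutation of $C$ which commutes with the
shift by $n$, and whose $b$-th power is the shift by $an$. Modulo $n$ its
cycles have length exactly $b$, because $t^j\notin q^\Z$ for $0<j<b$.
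\end{proof}

\subsection{The dual ideal}

Put
\[
\II=\{f\in\PP;\ \langle f,\PP_\OO\rangle\subset s^N\OO\}.
\]
The operators $Y_j^{\pm1}$, $T_i$ and $\Psi^{\pm1}$ preserve $\PP_\OO$. By
\eqref{eq:adj} and $\omega T_i\omega^{-1}=T_{i-1}$, the set $\II$ is a
$\PP_\OO$-module which is stable under $\omega^{\pm1}$ and all $T_i$
$(i\in\Z)$. By \eqref{eq:dual} it contains every $s^N\EE_\mu$.

\begin{lem}\label{lem:test}
For $0\neq g\in\PP$ we have
$\zeta(g)+N=\min_{f\in\II}\zeta(\langle f,g\rangle)$.
\end{lem}

\begin{proof}
The inequality $\leq$ is the definition of $\II$. If $k_1<\dots<k_n$ and
$\mu=(-k_1,\dots,-k_n)$, then $y(\mu)_i=q^{k_i}t^{i-1}$. By Lemma
\ref{lem:grid}, some such $\mu$ has $\zeta(\chi_\mu(g))=\zeta(g)$. Take
$f=s^N\EE_\mu$.
\end{proof}

By Lemma \ref{lem:test} with $g=\EE_\lambda$, Proposition \ref{prop:order}
is a consequence of the next two propositions.

\begin{prop}\label{prop:lower}
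Let $f\in\II$. Then $f\in\PP_\OO$, and
$\zeta(\chi_\lambda(f))\geq m(\lambda)$ for all $\lambda$. If some wheel of
$\xi$ misses the vertex $i$, then $(\partial f/\partial x_i)(\xi)=0$.
\end{prop}

\begin{prop}\label{prop:upper}
For every $\xi\in(\Bbbk^\times)^n$ there is $g\in\PP_\OO$ with $g(\xi)\neq0$
and $s^{m(\xi)}g\in\II$.
\end{prop}

Suppose first that $b=1$, so that $N=n=m(\xi)$. If $f\in\II$ and all blocks
of $\mu$ are single vertices, then $\zeta(\chi_\mu(f))\geq n$ by Lemmas
\ref{lem:blocks} and \ref{lem:test}. Lemma \ref{lem:grid} gives
$\zeta(f)\geq n$. Since $s^n=s^N\EE_0\in\II$, we conclude that
\begin{equation}\label{eq:b1}
\II=s^n\PP_\OO\qquad(b=1).
\end{equation}
This proves both propositions. \emph{Until the end of \S\ref{ss:upper} we
assume $b\geq2$.}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Take $r\geq0$ disjoint wheels of a point $\xi$. Lift the $k$-th wheel to
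$p_0<\dots<p_{b-1}<p_0+an$. Let $\rho_k$ be the substitution
$x_{p_j}\mapsto t^jx_{p_0}$ $(0\leq j<b)$, which fixes the variables outside
this wheel. The $\rho_k$ commute, and $(\rho_kg)(\xi)=g(\xi)$ for
$g\in\PP_\OO$. We claim that
\begin{equation}\label{eq:rho}
\zeta(\rho_1\cdots\rho_rf)\geq r .
\end{equation}

List the $r$ tuples $(p_0,\dots,p_{b-1})$, followed by one tuple $(p_0)$ for
each remaining residue class. Add $k_in$ to the entries of the $i$-th tuple,
where the differences $k_{i+1}-k_i$ are large. The concatenation is the
sequence of positions of a weight $\mu$ as in Lemma \ref{lem:blocks} (ii).
Hence $\zeta(\chi_\mu(f))\geq r$ by Lemma \ref{lem:test}. On the other hand,
$\chi_\mu(f)$ is the value of $\rho_1\cdots\rho_rf$ when the variable
$x_{p_0}$ of the $i$-th tuple equals $q^{k_i}$ times a fixed power of $t$.
Lemma \ref{lem:grid} now gives \eqref{eq:rho}.

The case $r=0$ says that $f\in\PP_\OO$. The case $r=1$ gives the claim on
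derivatives, since $\rho_1$ commutes with $\partial/\partial x_i$. Finally
let $\xi=y(\lambda)|_{s=0}$ and $r=m(\lambda)$, and write
\[
f=\sum_{S\subset\{1,\dots,r\}}\ \prod_{k\notin S}(1-\rho_k)
\prod_{k\in S}\rho_k\,f .
\]
By \eqref{eq:rho}, $\prod_{k\in S}\rho_kf$ is divisible by $s^{|S|}$. As the
wheels are disjoint, $\prod_{k\notin S}(1-\rho_k)$ sends a monomial to a
multiple of a product of $r-|S|$ factors, each of which vanishes at $\xi$.
So the value of each summand at $y(\lambda)$ has valuation at least $r$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}\label{ss:upper}

We now know that $\II$ is an ideal of $\PP_\OO$. It is not contained in
$s\PP_\OO$, because $\zeta(s^N\EE_\mu)=0$ when all blocks of $\mu$ are
single vertices.

Fix $\xi$. For a height function $h$, choose a bijection $w$ of $\Z$ with
$w(i+n)=w(i)+n$ which orders $\Z$ in the same way as $h$. It is unique up to
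a power of $\omega$, so the ideal $w^{-1}\II$ depends only on $h$. Let
$J(h)$ be its localization at the maximal ideal $\{f;\ f(\xi)=0\}$. We shall
prove that
\begin{equation}\label{eq:goal}
s^{m(\xi,h)}\in J(h)\qquad\text{for every }h.
\end{equation}
For $h(i)=i$ this is Proposition \ref{prop:upper}.

\begin{lem}\label{lem:exchange}
Suppose that $j$ is the immediate successor of $i$ in the order given by
$h$. Let $h'$ give the order in which $i+kn$ and $j+kn$ are exchanged for
all $k$.

(i) We have $(tx_i-x_j)J(h')\subset J(h)$. In particular
$J(h')\subset J(h)$ unless $\xi_j=t\xi_i$.

(ii) If $\xi_i=\xi_j$, then $\partial_{ij}J(h')\subset J(h)$.
\end{lem}

\begin{proof}
Put $k=w(i)$, so that $s_kw$ is a bijection for $h'$. The ideal $\II$ is
stable under $t-T_k=(tx_k-x_{k+1})\partial_{k,k+1}$, and hence under
$(tx_k-x_{k+1})s_k$. Apply these two operators to an element
$s_kwf\in\II$. We find that $(tx_i-x_j)\partial_{ij}f$ and $(tx_i-x_j)f$ lie
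in $w^{-1}\II$. This proves (i). If $\xi_i=\xi_j$, then $tx_i-x_j$ is a unit
of the local ring, and every element of $J(h')$ can be written with an
$s_{ij}$-invariant denominator. This proves (ii).
\end{proof}

\begin{lem}\label{lem:mono}
If every arrow for $h$ is an arrow for $h'$, then $J(h')\subset J(h)$.
\end{lem}

\begin{proof}
Up to translation by $n$, finitely many pairs are ordered differently by $h$
and $h'$. If there is such a pair, there is one in which $j$ is the
immediate successor of $i$ for $h$. It is not an arrow, so
$\xi_j\neq t\xi_i$. Exchange it. The hypothesis is preserved and the number
of pairs drops. Conclude by Lemma \ref{lem:exchange} (i) and induction.
\end{proof}

To \emph{raise} $i$ is to increase $h$ by a constant on $i+n\Z$.

\begin{lem}\label{lem:raise}
Let $u=\xi_i$, let $h'$ be obtained from $h$ by raising $i$, and suppose
that $s^e\in J(h')$. Let $D$ be the set of $j$ with $h(i)<h(j)<h'(i)$ and
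$\xi_j\in\{u,tu\}$. Form the counts of $D=D_u\cup D_{tu}$ from the top.

(i) If all counts are $\geq0$ and $|D_{tu}|=|D_u|$, then $s^e\in J(h)$.

(ii) If all counts are $\geq1$ and $|D_{tu}|=|D_u|+1$, then
\[
s^e\Bigl(tx_i+t\sum_{j\in D_u}x_j-\sum_{j\in D_{tu}}x_j\Bigr)\in J(h).
\]
\end{lem}

\begin{proof}
Let $j_1,\dots,j_r$ be the elements of $D$ from the top. Put $G_0=1$ and
\[
G_k=\begin{cases}
(x_i-t^{-1}x_{j_k})G_{k-1}&(j_k\in D_{tu}),\\
\partial_{ij_k}G_{k-1}&(j_k\in D_u).
\end{cases}
\]
Lower $i$ back to its place, one exchange at a time. Lemma
\ref{lem:exchange} shows that $s^eG_r\in J(h)$.

Since $b\geq2$, the integers $i,j_1,\dots,j_r$ are distinct modulo $n$. So
$G_{k-1}$ does not involve $x_{j_k}$, and $\partial_{ij_k}$ acts on it as
the divided difference in the single variable $x_i$. By induction, $G_k$ is
monic in $x_i$, and its degree is the $k$-th count. In case (i) this gives
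$G_r=1$. In case (ii) the degree stays positive for $k\geq1$. Each
multiplication adds $-t^{-1}x_{j_k}$ to the second coefficient, and each
divided difference adds $x_{j_k}$. Hence $tG_r$ is the stated linear form.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal}]
Put $m=m(\xi,h)$, and let $\gamma$ be the number of vertices which lie on a
directed cycle. We use induction on $(m,\gamma)$ in the lexicographic order.

\smallskip
\underline{Step 1}\quad
Number the strongly connected components $C^1,C^2,\dots$ of the graph so
that no arrow decreases the number. Add $k_\alpha n$ to $h$ on $C^\alpha$,
where $k_1<k_2<\cdots$ are integers. No arrow is lost, and every new arrow
increases the number. So the components, $m$ and $\gamma$ are unchanged. By
Lemma \ref{lem:mono} we may replace $h$ by the new function, and we may take
the differences $k_{\alpha+1}-k_\alpha$ as large as we wish.

\smallskip
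\underline{Step 2}\quad
Suppose that $\gamma=0$. The components are single vertices, and Step 1
changes $w^{-1}\II$ by multiplying the variable of $C^\alpha$ by
$q^{k_\alpha}$. Since $w^{-1}\II\not\subset s\PP_\OO$, Lemma \ref{lem:grid}
gives a choice of the $k_\alpha$ for which the new ideal does not vanish at
$\xi$. Thus $1\in J(h)$.

\smallskip
Now let $C$ be any component which contains a cycle. For given $u$, finitely
many integers $j$ have $\xi_j\in\{t^{-1}u,u,tu\}$, and finitely many $u$
matter modulo $q^\Z$. So by Step 1 we may assume that no such $j\notin C$
has its height between those of two elements of $C_u\cup C_{tu}$. Below we
raise an element $i\in C_u$ to just above another element of
$C_u\cup C_{tu}$. Then the set $D$ of Lemma \ref{lem:raise} lies in $C$, and
only arrows between $i$ and other vertices of $C$ change. In particular
every cycle of the new graph lies in one of the old components.

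\smallskip
\underline{Step 3}\quad
Suppose that $C$ is not balanced. Choose $u$ with a negative count, and let
$i\in C_u$ be the element at which the count first becomes negative. Raise
$i$ to just above the top of $C_u\cup C_{tu}$, and call the result $h'$. No
arrow now leads from $i$ into $C$. So every cycle for $h'$ is a cycle for
$h$ which misses $i$. Thus $m$ does not increase and $\gamma$ decreases. By
induction $s^m\in J(h')$, and Lemma \ref{lem:raise} (i) gives $s^m\in J(h)$.

\smallskip
\underline{Step 4}\quad
Suppose that $C$ is balanced. By Lemma \ref{lem:split}, $C$ is partitioned
into wheels. For any $u$, cut the list $C_u\cup C_{tu}$ after each zero
count. Let $B$ be one of the pieces and let $i\in C_u$ be its lowest
element. Raise $i$ to just above the top of $B$. For the resulting $h'$ the
set $C$ is not balanced, so it cannot be partitioned into wheels. Hence
$m(\xi,h')\leq m-1$, and $s^{m-1}\in J(h')$ by induction. Lemma
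\ref{lem:raise} (ii) gives
\begin{equation}\label{eq:piece}
s^{m-1}\Bigl(t\sum_{j\in B\cap C_u}x_j-\sum_{j\in B\cap C_{tu}}x_j\Bigr)
\in J(h).
\end{equation}
Put $\Sigma_u=\sum_{j\in C_u}x_j$. Summing over the pieces, we get
$s^{m-1}(t\Sigma_u-\Sigma_{tu})\in J(h)$ for all $u$. Since
$\Sigma_{t^bu}=q^{-a}\Sigma_u$, a telescoping sum shows that $J(h)$ contains
\[
s^{m-1}(t^b-q^{-a})\Sigma_u=q^{-a}s^m\Sigma_u .
\]
If $C_u\neq\emptyset$, then $\Sigma_u(\xi)=|C_u|\,u\neq0$, so $\Sigma_u$ is
a unit. Therefore $s^m\in J(h)$.
\end{proof}

This completes the proofs of Propositions \ref{prop:upper} and
\ref{prop:order}. Step 1 does not alter the order inside a component. So
\eqref{eq:piece} also holds for the original $h$ and every balanced
component $C$. We use this in \S\ref{ss:two}.

\subsection{Modified intertwiners and modified polynomials}\label{ss:mod}

We return to arbitrary $b\geq1$. The following construction is the $GL_n$
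form of the one in \cite[\S3.2]{Ka2}.

\begin{defn}[modified polynomials]\label{defn:mod}
Fix a sequence of ascents and steps $\pi^{\pm1}$ which starts at $0$. Along
it we define sums
$F_\lambda=\sum_{\mu\sim\lambda}\kappa_{\lambda\mu}\EE_\mu$ with
$\kappa_{\lambda\mu}\in\Q$. Put $F_0=1$ and
$F_{\pi^{\pm1}\lambda}=\Psi^{\pm1}F_\lambda$. For an ascent
$\lambda\mapsto s_i\lambda$, put $r_\mu=y(\mu)_i/y(\mu)_{i+1}$ and
distinguish three cases.

(A) If $r_\lambda\neq1$ and $tr_\lambda\neq1$ at $s=0$, put
\[
F_{s_i\lambda}=\sum_\mu\kappa_{\lambda\mu}\EE_{s_i\mu}.
\]

(B) If $tr_\lambda=1$ at $s=0$, write $tr_\mu=(q^at^b)^{l_\mu}$ and put
\[
F_{s_i\lambda}=\sum_\mu\frac{l_\mu}{l_\lambda}\,
\kappa_{\lambda\mu}\EE_{s_i\mu}.
\]

(C) If $r_\lambda=1$ at $s=0$, write $r_\mu=(q^at^b)^{l_\mu}$ and put
\[
F_{s_i\lambda}=\sum_\mu\frac{l_\lambda}{l_\mu}\,
\kappa_{\lambda\mu}(\EE_{s_i\mu}-\EE_\mu).
\]
\end{defn}

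In (B) we have $l_\lambda\neq0$ because the step is an ascent. In (C) we
have $l_\mu\neq0$ because $r_\mu\neq1$ in $\K$. A term with
$\mu_i=\mu_{i+1}$ has $tr_\mu=1$, so it occurs only in (B), where it drops
out. For all other terms $y(s_i\mu)=s_iy(\mu)$. Hence all weights in
$F_{s_i\lambda}$ are equivalent to $s_i\lambda$. The sum $F_\lambda$ may
depend on the chosen sequence, and any choice will do.

\begin{prop}\label{prop:mod}
We have $\kappa_{\lambda\lambda}=1$, and $\ell(\mu)<\ell(\lambda)$ for every
other $\mu$ which occurs in $F_\lambda$. The polynomial
$\chi_0(E_\lambda)F_\lambda$ has no pole at $s=0$.
\end{prop}

\begin{proof}
The first claim follows by induction, since $s_i$ changes $\ell$ by at most
$1$. The second claim is preserved by $\pi^{\pm1}$, so consider an ascent.

We extend scalars to the completion of $\OO$, in which
$\epsilon=\log(1+s)$ is a uniformizer. Let $L$ be the lattice of pole-free
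elements in the span of the $\EE_\mu$ $(\mu\sim\lambda)$. The operator
$R=Y_{i+1}Y_i^{-1}$ preserves $L$, and $R\EE_\mu=r_\mu\EE_\mu$. An
endomorphism of $L$ whose eigenvalues are units is invertible. One whose
eigenvalues are divisible by $s$ is nilpotent on $L/sL$, so every power
series in it with rational coefficients converges to an endomorphism of $L$.

Put $\phi=(T_i-t)(R-1)+(tR-1)$. By \eqref{eq:rec},
$\phi\EE_\mu=(tr_\mu-1)\EE_{s_i\mu}$. In the cases (A), (B), (C)
respectively, let $\bar\phi$ be
\[
\phi\,\frac1{tR-1},\qquad
\phi\,\frac{\log(tR)}{tR-1},\qquad
(T_i-t)\,\frac1{tR-1}\,\frac{R-1}{\log R}.
\]
Here the quotients with logarithms are power series in $tR-1$ and in $R-1$.
In each case $\bar\phi$ maps $L$ to polynomials without poles. It sends
$\EE_\mu$ to
\[
\EE_{s_i\mu},\qquad l_\mu\epsilon\,\EE_{s_i\mu},\qquad
(l_\mu\epsilon)^{-1}(\EE_{s_i\mu}-\EE_\mu).
\]
So $\bar\phi F_\lambda$ is $F_{s_i\lambda}$ times a scalar of valuation $0$,
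$1$, $-1$ respectively. By \eqref{eq:ratio}, this is also the valuation of
$\chi_0(E_{s_i\lambda})/\chi_0(E_\lambda)$. Hence
$\chi_0(E_{s_i\lambda})F_{s_i\lambda}$ is a unit times
$\bar\phi(\chi_0(E_\lambda)F_\lambda)$, and it has no pole.
\end{proof}

\section{Leading coefficients for specialized parameters}

\subsection{The expansion}

Fix an equivalence class, let $\xi$ be its point, and put $m=m(\xi)$. By
Proposition \ref{prop:order}, $v_\mu=(s^{N-m}\EE_\mu)|_{s=0}$ for every
$\mu$ in the class. Lemma \ref{lem:test} then shows that, for rational
numbers $c_\mu$,
\begin{equation}\label{eq:crit}
\sum_\mu c_\mu v_\mu=0\iff
\zeta\Bigl(\sum_\mu c_\mu\chi_\mu(f)\Bigr)>m\ \text{ for all }f\in\II.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
By \eqref{eq:zeval} we have $\zeta(\chi_0(E_\lambda))=N-m-d(\lambda)$. So
Proposition \ref{prop:mod} says that
$\zeta(s^{N-m}F_\lambda)\geq d(\lambda)$. If $\lambda$ is not regular, we
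set $s=0$ and obtain
\[
v_\lambda=-\sum_{\mu\neq\lambda}\kappa_{\lambda\mu}v_\mu .
\]
By induction on $\ell(\lambda)$, the expansion \eqref{eq:main} holds with
\begin{equation}\label{eq:crec}
c_{\lambda\nu}=
\begin{cases}
\delta_{\lambda\nu}&\text{if }d(\lambda)=0,\\
-\sum_{\mu\neq\lambda}\kappa_{\lambda\mu}c_{\mu\nu}
&\text{if }d(\lambda)>0.
\end{cases}
\end{equation}
These numbers are rational, and they vanish unless $\nu\sim\lambda$.

For regular $\nu$ the polynomial $v_\nu$ has leading monomial $x^\nu$. So
these polynomials are linearly independent, and the expansion is unique. If
$\nu$ is maximal among the weights which occur, then $x^\nu$ appears in
$v_\lambda$, and so $\nu\preceq\lambda$. Hence all weights which occur are
$\preceq\lambda$. Finally, \eqref{eq:crit} with the element $f=s^mg$ of
Proposition \ref{prop:upper} gives $\sum_\nu c_{\lambda\nu}=1$.
\end{proof}

If $\lambda\in\Z_{\geq0}^n$, then every $\nu\preceq\lambda$ lies in
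$\Z_{\geq0}^n$. By the linear independence just noted, the conjecture holds
for $\lambda$ exactly when \eqref{eq:main} has one term, that is, when
$v_\lambda=v_\nu$ for a regular $\nu\sim\lambda$.

\begin{ex}\label{ex:basic}
Let $n=4$ and $(a,b)=(1,2)$. Follow the sequence
\[
0000\xrightarrow{\pi}0001\xrightarrow{s_3}0010\xrightarrow{s_2}0100
\xrightarrow{\pi^2}0012\xrightarrow{s_2}0102\xrightarrow{s_3}0120 .
\]
The four ascents fall under (A), (C), (C), (B). We get
$F_{0012}=\EE_{0012}-\EE_{1011}$ and
\[
F_{0102}=\EE_{0102}-\EE_{0012}-\EE_{1101}+\EE_{1011}.
\]
In the last step the numbers $l_\mu$ of these four terms are $2,1,1,0$. So
\[
F_{0120}=\EE_{0120}-\tfrac12\EE_{0021}-\tfrac12\EE_{1110}.
\]
The positions of these three weights are $(-5,-2,1,4)$, $(-5,0,1,2)$ and
$(-3,-2,-1,4)$. We have $m=2$, and $d=1,0,0$ respectively. Therefore
\[
v_{0120}=\tfrac12v_{0021}+\tfrac12v_{1110}.
\]
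This can also be checked directly from Proposition \ref{prop:int}. At
$q=t^{-2}$ one finds
\begin{align*}
E_{0021}&=x_3x_4(x_3-tx_1-tx_2-t^{-1}x_4),\\
E_{1110}&=x_1x_2x_3-t^{-1}x_4(x_1x_2+x_1x_3+x_2x_3),\\
\frac{1-qt^2}{1-t}E_{0120}
&=(tx_3-x_4)(x_1x_2+t^{-2}x_3x_4)-2(x_1+x_2)x_3x_4,
\end{align*}
which gives \eqref{eq:small}.
\end{ex}

\subsection{The case $b=1$}\label{ss:b1}

Here $m=n$, and $\II=s^n\PP_\OO$ by \eqref{eq:b1}. If $\mu\sim\lambda$, then
$\chi_\mu(g)\equiv\chi_\lambda(g)\bmod s$ for all $g\in\PP_\OO$. By
\eqref{eq:crit}, all $v_\mu$ in the class are equal. By Theorem
\ref{thm:main} (i) the class contains a regular weight. This proves (ii-1).

\subsection{The case of at most one wheel}\label{ss:one}

Let $m(\lambda)\leq1$. Then $b\geq2$. Put
\[
S=\{i;\ z_{i+b-1}-z_i<an\},\qquad S'=\{i;\ z_{i+b}-z_i<an\}.
\]
For $i\in S$ the interval $[i,i+b-1]$ is a wheel. An arrow $j\to j+1-lb$
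with $l\geq1$ closes a cycle of length $lb$, which yields $l$ disjoint
wheels by Lemma \ref{lem:split}. So only $l=1$ contributes to
$e_j(\lambda)$, and $\sum_je_j(\lambda)=|S|-|S'|$. If $m(\lambda)=0$, both
sets are empty and $\lambda$ is regular.

Since equivalence classes are finite, repeated use of the next proposition
proves (ii-2). It also finds the weight $\nu$.

\begin{prop}
Suppose that $m(\lambda)=1$ and that $\lambda$ is not regular. Then there is
$\lambda'\sim\lambda$ with $v_{\lambda'}=v_\lambda$ and
$\sum_kz_k(\lambda')^2<\sum_kz_k(\lambda)^2$.
\end{prop}

\begin{proof}
We have $S'\subset S$ and $|S|-|S'|\geq2$. So some $i\in S\setminus S'$ is
not the largest element of $S$. Let $j$ be the next element of $S$. The
wheels $[i,i+b-1]$ and $[j,j+b-1]$ meet, so $j<i+b$. No $k$ with
$i\leq k<j$ lies in $S'$, so $z_{k+b}-z_k>an$ for these $k$. Put
\[
z'_k=z_{k+b}-an,\qquad z'_{k+b}=z_k+an\qquad(i\leq k<j),
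\]
and keep the other positions. The new sequence is increasing, because
\[
z_i<z'_i,\quad z'_{j-1}<z_j,\quad z_{i+b-1}<z'_{i+b},\quad
z'_{j+b-1}<z_{j+b-1}.
\]
By \eqref{eq:class} it belongs to a weight $\lambda'\sim\lambda$. The
numbers $z'_k,z'_{k+b}$ lie strictly between $z_k$ and $z_{k+b}$ and have
the same sum as these. So the sum of squares decreases.

The points $y(\lambda)$ and $y(\lambda')$ agree modulo $s$. They differ only
at the vertices in $[i,j-1]\cup[i+b,j+b-1]$, and each of these vertices is
missed by one of the two wheels. By Proposition \ref{prop:lower}, the
corresponding derivatives of any $f\in\II$ vanish at $\xi$. Taylor's formula
gives $\chi_\lambda(f)\equiv\chi_{\lambda'}(f)\bmod s^2$. Now apply
\eqref{eq:crit}.
\end{proof}

\subsection{The case $b\geq2$ and $n\geq2b$}\label{ss:two}

Put $K=an+1$ and $M=(n-2b)K$. Let $\lambda$ be the weakly increasing weight
with
\[
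(\lambda_1^+,\dots,\lambda_{2b}^+)
=\bigl(M+2a+1,\ (M+a+1)^{b-1},\ (M+a)^{b-1},\ M\bigr)
\]
and $\lambda_j^+=(n-j)K$ for $j>2b$. Here exponents denote repetition. For
$n=4$ and $(a,b)=(1,2)$ this is $(0,1,2,3)=\pi^3(0,1,2,0)$. The following
proposition proves (ii-3).

\begin{prop}
If $\nu\sim\lambda$ and $v_\nu=v_\lambda$, then $\nu$ is not regular. In
particular $\lambda$ is not regular.
\end{prop}

\begin{proof}
\underline{Step 1}\quad
Write $z_j=z_j(\lambda)$. As $\lambda$ is weakly increasing, for $i<j$ and
$l\geq1$ the inequality $z_j-z_i<lan$ is equivalent to
$\lambda_i^+-\lambda_j^+\leq la$. Hence the graph of $\lambda$ has the
arrows
\[
b\to1,\qquad b+1\to2,\qquad 2b\to b+1,
\]
it has no arrow $2b\to1$, and
\begin{equation}\label{eq:noinv}
z_{b+1}-z_1>an,\qquad z_{2b}-z_b>an .
\end{equation}
The blocks are $C=[1,2b]$ and single vertices. So $C$ is a strongly
connected component, it is the union of the wheels $[1,b]$ and $[b+1,2b]$,
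and $m(\lambda)=2$.

\smallskip
\underline{Step 2}\quad
For $u=t^{b-1}$, the list $C_u\cup C_{tu}$ is
\[
z_{b+1}>z_{2b}-an>z_1+an>z_b ,
\]
with counts $1,0,1,0$. Put $p=z_b$ and $p'=z_1+an$. By \eqref{eq:piece},
there is $g\in\PP_\OO$ with $g(\xi)\neq0$ such that
\[
f=s(tx_p-x_{p'})g\in\II.
\]
Let $\nu\sim\lambda$, and let $\sigma$ be as in \eqref{eq:class}. By Lemma
\ref{lem:blocks} (i), $\sigma$ is a product of some of the transpositions
$(k,k+b)$ with $1\leq k\leq b$. Comparing the powers of $t$, we find
\[
\frac{t\,y(\nu)_p}{y(\nu)_{p'}}=(q^at^b)^{l(\nu)},\qquad
l(\nu)=\frac{\sigma(b)+1-\sigma(1)}{b}.
\]
Thus $s^{-2}\chi_\nu(f)$ specializes to $l(\nu)\,\xi_{p'}\,g(\xi)$.

\smallskip
\underline{Step 3}\quad
Suppose that $v_\nu=v_\lambda$. By \eqref{eq:crit}, $l(\nu)=l(\lambda)=1$.
So $\sigma$ moves both of $1$ and $b$, or neither. If it moves both, the
arrow $b\to b+1$ of $\nu$ becomes an arrow $2b\to1$ of $\lambda$, which does
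not exist. Hence $\sigma$ fixes $1,b,b+1,2b$, and $z_j(\nu)=z_j$ for these
$j$.

The graph of $\nu$ therefore has the arrows $b\to1$ and $2b\to b+1$. It also
has the arrow $b+1\to2$, because $\lambda$ has both $b+1\to2$ and
$b+1\to b+2$. Together with \eqref{eq:noinv}, this gives $e_j(\nu)\geq1$ for
the three distinct indices $j=b,b+1,2b$. So $d(\nu)\geq3-2>0$.
\end{proof}

\subsection{The symmetric polynomials}\label{ss:sym}

Let $P_\lambda$ be the monic symmetric Macdonald polynomial of a dominant
weight $\lambda$. Let $U$ be the sum of the elements $T_w$
$(w\in\mathfrak{S}_n)$, divided by $\prod_{j=1}^n(1-t^j)/(1-t)$. It
preserves $\PP_\OO$, fixes symmetric polynomials, and is self-adjoint by
\eqref{eq:adj}. The polynomial $UE_\nu$ is a multiple of $P_{\nu^+}$
(\cite[\S5.7]{Ma2}). Since $\chi_0\circ U=\chi_0$, we have
$U\EE_\nu=P_{\nu^+}/\chi_0(P_{\nu^+})$. Up to a power of $t$
(\cite[VI (6.11)]{Ma1}),
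\begin{equation}\label{eq:evalsym}
\chi_0(P_\lambda)=\prod_{i<j}\ \prod_{0\leq k<\lambda_i-\lambda_j}
\frac{1-q^kt^{j-i+1}}{1-q^kt^{j-i}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
As $t$ has infinite order in $\Bbbk^\times$, we can permute the coordinates
of $y(\lambda)|_{s=0}$ to obtain a point $\xi$ such that
\begin{equation}\label{eq:sorted}
1\leq i,j\leq n,\quad \xi_j=t\xi_i\ \Longrightarrow\ i<j .
\end{equation}
This permutation keeps the order of the coordinates which belong to equal
parts of $\lambda$. So $\xi=y(\mu)|_{s=0}$ for a weight $\mu$ with
$\mu^+=\lambda$. Put $m=m(\xi)$.

By \eqref{eq:sorted}, permuting the coordinates of $\xi$ can only remove
arrows. By Proposition \ref{prop:upper}, the ideal
$\{g\in\PP_\OO;\ s^mg\in\II\}$ therefore vanishes at no point of
$\mathfrak{S}_n\xi$. By prime avoidance it contains an element which is
non-zero at all these points. The product $g$ of its
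$\mathfrak{S}_n$-conjugates is symmetric, lies in the same ideal, and
satisfies $g(\xi)\neq0$. For $\nu\sim\mu$ we have
$\langle s^mg,U\EE_\nu\rangle=s^m\chi_\nu(g)$. By Lemma \ref{lem:test} and
Proposition \ref{prop:order}, $\zeta(U\EE_\nu)=m-N$. Hence $Uv_\nu$ is a
non-zero multiple of the leading coefficient of $P_{\nu^+}$.

Now $Uv_\mu=\sum_\nu c_{\mu\nu}Uv_\nu$. It remains to show that $P_{\nu^+}$
has no pole when $\nu\sim\mu$ is regular. We compare \eqref{eq:evalsym} for
$\nu^+$ with \eqref{eq:eval} for $\nu$. Write $z_j=z_j(\nu)=p_j-n\nu_j^+$,
where $1\leq p_j\leq n$. If $\nu_i^+-\nu_j^+>la$, then $z_j-z_i>lan$. So
every vanishing factor of \eqref{eq:evalsym} also occurs in \eqref{eq:eval}.
Any further vanishing factor in the numerator of \eqref{eq:eval} would have
$j-i+1=lb$, $\nu_i^+-\nu_j^+=la$ and $p_j>p_i$. But then
$\xi_{p_i}=t\xi_{p_j}$, which contradicts \eqref{eq:sorted}. Therefore
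\[
\zeta(\chi_0(P_{\nu^+}))\geq\zeta(\chi_0(E_\nu))=N-m,
\]
and $\zeta(P_{\nu^+})\geq0$.
\end{proof}

\end{document}
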